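\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[trm]{Definition}
\newtheorem{rmk}[trm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dV}{\,dV_g}
\newcommand{\HH}{\mathcal H}
\newcommand{\SSS}{\mathcal S}
\newcommand{\VV}{\mathcal V}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}

\title{The Palais--Smale condition for Liouville and $Q$-curvature functionals with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the parameters for which the Liouville functional satisfies the Palais--Smale condition. We allow conical singularities of any order, and work in any dimension with an operator of critical order, such as the Paneitz operator. The condition holds if and only if the parameter avoids an explicit discrete set. We also find all the limit measures of blowing-up sequences of approximate solutions. This extends a theorem of Malchiodi, Malizia and Martinazzi on surfaces without singularities. At cones of order greater than one, new local masses and a residual mass appear, and compactness depends on the energy bound. Finally, we show that bubbles can cluster in any pattern, either at a prescribed energy level or with a remainder vanishing in $L^2$.
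\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $N\ge2$ and volume one. Let $P$ be a real self-adjoint classical pseudodifferential operator of order $N$ on $M$, with principal symbol $|\xi|_g^N$, whose kernel consists of the constants. We do not ask $P$ to be nonnegative. Fix a finite set $\SSS\subset M$, a function $\alpha:M\to(-1,\infty)$ vanishing outside $\SSS$, and a weight
\[
h=h_0\prod_{p\in\SSS}d_g(\cdot,p)^{N\alpha(p)},\qquad h_0>0\ \text{H\"older continuous}.
\]
We call $\alpha(p)$ the \emph{order} of $h$ at $p$. For $\lambda>0$ we study the equation
\begin{equation}\label{eq}
Pu=\lambda\left(\frac{he^u}{\int_Mhe^u\dV}-1\right),
\end{equation}
whose solutions are the critical points in $\HH:=H^{N/2}(M)$ of
\[
J_\lambda(u):=\frac12\langle Pu,u\rangle+\lambda\int_Mu\dV-\lambda\log\int_Mhe^u\dV .
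\]

For $N=2$ and $P=-\Delta_g$, \eqref{eq} is the singular mean field equation. It describes conical metrics of prescribed Gaussian curvature and self-dual vortices. For even $N$ one can take the Paneitz or the critical GJMS operator, provided that it annihilates only constants. Then \eqref{eq} is the prescribed $Q$-curvature equation, once the background curvature has been absorbed into $h_0$ by adding a fixed smooth function to $u$.

For exact solutions, loss of compactness is governed by
\[
\Lambda:=N!\,|S^N|,\qquad
\Gamma:=\Big\{\Lambda\Big(l+\sum_{p\in I}(1+\alpha(p))\Big):\ l\in\N_0,\ I\subseteq\SSS\Big\}\setminus\{0\}.
\]
On surfaces, where $\Lambda=8\pi$, this goes back to \cite{BM,LS,Li}, and to \cite{BT,BMo} in the presence of cones. For the $Q$-curvature see \cite{DR,Mal,Nd,Mar}, and \cite{AWZ,JSY} for cones. Min-max constructions such as \cite{DM} combine these results with the monotonicity trick of \cite{St}, so as to avoid general Palais--Smale sequences.

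Much less is known about such sequences, and the results we are aware of concern $N=2$. Ohtsuka and Suzuki \cite{OS} obtained quantization under a strong assumption on the remainder. Malizia \cite{Mz} worked under a bound of Morse index type, and also considered cones with $-1<\alpha\le1$. Recently Malchiodi, Malizia and Martinazzi \cite[Theorem 2]{MMM} proved quantization with no additional assumption on the sequence, for $P=-\Delta_g$, $\SSS=\emptyset$ and $h\in C^1$. They proposed the singular equation and the $Q$-curvature equation as further problems. We treat both.

\medskip

As $J_\lambda$ is invariant under the addition of constants, we consider sequences $(u_n)\subset\HH$ such that
\begin{equation}\label{PS}
Pu_n=\lambda_n(he^{u_n}-1)+R_n,\qquad \int_Mhe^{u_n}\dV=1,\qquad R_n\to0\ \text{ in }\HH^*,
\end{equation}
where $0<\lambda_n\to\lambda<\infty$. Here $R_n=J'_{\lambda_n}(u_n)$.

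\begin{defin}
A sequence satisfying \eqref{PS} \emph{blows up} if no subsequence converges in $\HH$. The functional $J_\lambda$ satisfies the \emph{Palais--Smale condition} if no sequence satisfying \eqref{PS}, with $\lambda_n\equiv\lambda$ and $J_\lambda(u_n)$ bounded, blows up.
\end{defin}

\begin{trm}\label{TPS}
For $\lambda>0$, the functional $J_\lambda$ satisfies the Palais--Smale condition if and only if $\lambda\notin\Gamma$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha\le1$ everywhere and $\lambda\notin\Gamma$, then no sequence satisfying \eqref{PS} blows up, whatever the behaviour of its energy.
\item If $\alpha(p)>1$ for some $p$, then there is $\eps_0>0$ such that for every $\lambda\in(\Lambda,\Lambda+\eps_0)$ some sequence satisfying \eqref{PS} with $\lambda_n\equiv\lambda$ blows up.
\end{enumerate}
\end{trm}

For example, on a four-manifold with $\ker P=\R$ and $\SSS=\emptyset$, the functional of \cite{DM} with $\int_MQ_g\dV>0$ satisfies the Palais--Smale condition exactly when $\int_MQ_g\dV\notin8\pi^2\N$.

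Theorem \ref{TPS} rests on a complete description of the limit measures. Let $G$ be the Green function of $P$, with mean zero in each variable. For $\alpha>-1$ set
\[
\Sigma(\alpha):=\N_0\cup\{1+\alpha-k+l:\ k,l\in\N_0,\ 2k<1+\alpha\},
\]
so that $\Sigma(0)=\N_0$. Given integers $k=(k_p)_{p\in\SSS}$ with $0\le2k_p<1+\alpha(p)$, set
\[
h_k:=h\exp\Big(\Lambda\sum_{p\in\SSS}k_pG(\cdot,p)\Big).
\]
By Lemma \ref{Lgreen} below, this is a weight of the same type as $h$, with orders $\alpha(p)-2k_p>-1$.

\begin{trm}\label{Tquant}
Let $(u_n)$ satisfy \eqref{PS} and blow up. Then, along a subsequence, $\lambda_nhe^{u_n}\dV\wto\Lambda\mu$, where $\mu$ has one of the following forms.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\mu=\sum_am_a\delta_a$ is a nonzero finite sum, with $m_a\in\Sigma(\alpha(a))$ for each $a$.
\item $\mu=\sum_{p\in\SSS}k_p\delta_p+\Lambda^{-1}\lambda_0h_ke^{u_0}\dV$. Here $k\ne0$ is as above, $\lambda_0>0$, and $u_0\in\HH$ satisfies
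\[
Pu_0=\lambda_0(h_ke^{u_0}-1),\qquad \int_Mh_ke^{u_0}\dV=1 .
\]
\end{enumerate}
If $\sup_nJ_{\lambda_n}(u_n)<\infty$, then \textup{(I)} holds and $\lambda\in\Gamma$.

Conversely, every measure of the form \textup{(I)} or \textup{(II)} arises from a blowing-up sequence with $\lambda_n\equiv\Lambda\mu(M)$.
\end{trm}

For $N=2$ and $\SSS=\emptyset$, the first part is \cite[Theorem 2]{MMM}. Form (II), and the masses with $k\ge1$ in (I), require a cone of order greater than one. For instance, on a surface with one cone of order $3/2$, approximate solutions can concentrate the mass $12\pi\notin\Gamma$ at the cone. Their energy must then tend to $+\infty$. Residual masses as in (II) are known for exact solutions of equations with collapsing singularities \cite{LT}. Here the weight is fixed.

\medskip

Our last result concerns clustering. In \cite[Theorem 5 and Proposition 6]{MMM} it is shown that two bubbles can collide with $R_n\to0$ in $L^p$, $p<2$, and that they cannot if $R_n$ is bounded in the Lorentz space $L^{2,1}$. Three questions are left open there: the case of $L^2$, whether convergence of the energy prevents clustering, and whether every cluster tree occurs. The following theorem answers them.

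\begin{trm}\label{Tcluster}
Let $\SSS=\emptyset$, $\ell\ge2$ and $\lambda=\ell\Lambda$. For each $n$ let $\xi_{1,n},\dots,\xi_{\ell,n}$ be distinct points with $d_n:=\min_{i\ne j}d_g(\xi_{i,n},\xi_{j,n})\to0$, and let $0<s_n<d_n/2$. Then there is a sequence satisfying \eqref{PS}, with $\lambda_n\equiv\lambda$, such that
\begin{equation}\label{located}
\int_{B^g_{s_n}(\xi_{i,n})}\lambda he^{u_n}\dV\to\Lambda,\qquad i=1,\dots,\ell .
\end{equation}
One can also require either one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $J_\lambda(u_n)\to c$, where $c\in\R$ is prescribed.
\item $R_n\to0$ in $L^{2,q}(M)$ for every $q>1$, and so in $L^2(M)$. Here we assume $N=2$, $P=-\Delta_g$ and $h\in C^1(M)$.
\end{enumerate}
\end{trm}

Since the points are arbitrary and we may take $s_n=o(d_n)$, every cluster tree occurs. By (b), the space $L^{2,1}$ in \cite{MMM} is optimal among the spaces $L^{2,q}$.

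\medskip

We now describe the proof of Theorem \ref{Tquant} and its relation to earlier work.

\medskip
\noindent\emph{Rescaled sequences.} As in \cite{OS,Mz,MMM}, we split $u_n$ into the potential of the nonlinearity and an error. We retain only the fact that the error is small in BMO. This gives a scale-invariant class of sequences of measures on $\R^N$, defined without a differential equation. Their limits are found with the estimate of Brezis and Merle \cite{BM} and a Pohozaev identity. No maximum principle, gradient estimate or classification of entire solutions is needed.

\medskip
\noindent\emph{Necks.} From \cite[Section 5]{MMM} we take the idea of proving decay for averages and turning it into decay of the mass on dyadic annuli. See also \cite{Mal} for integral estimates of this kind. At a cone the decay may take place towards either end of the neck, or degenerate. We handle these cases together, and then argue by induction on the concentrated mass.

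\medskip
\noindent\emph{The energy.} The local analysis shows only that $\lambda/\Lambda-\sum_{p\in I}(1+\alpha(p))$ is an integer for some $I\subseteq\SSS$. This integer can be negative. An upper bound on the energy forces it to be nonnegative, through an estimate in the spirit of the improved Moser--Trudinger inequalities of \cite{MR,BMa}.

\paragraph{Notation} We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Balls in $M$ and $\R^N$ are denoted by $B^g_r(x)$ and $B_r(x)$, with $B_r=B_r(0)$. The average of $w$ on $B$ is $w_B$, and $\bar u=u_M$. On $\R^N$, weak convergence of measures is tested against $C_c(\R^N)$, and
\[
\mu^{x,r}(E):=\mu(x+rE).
\]
The constants $C$ and the small exponents $\theta>0$ may change from line to line. The number $\delta>0$ is a fixed small fraction of the injectivity radius. We reduce it when necessary, so that balls of radius $4\delta$ around the finitely many points under consideration, including those of $\SSS$, are disjoint. We pass to subsequences without relabelling.

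\paragraph{Plan of the paper} Section \ref{Sprel} recalls standard estimates. Sections \ref{Sprof} and \ref{Sneck} study limit profiles and necks. Section \ref{Squant} proves the direct part of Theorem \ref{Tquant}. Section \ref{Sopt} proves its converse and Theorem \ref{TPS}, and Section \ref{Scl} proves Theorem \ref{Tcluster}.

\section{Preliminary estimates}\label{Sprel}

Set $K:=\Lambda G$. For a finite measure $\mu$ on $M$, the function $K\mu:=\int_MK(\cdot,y)\,d\mu(y)$ has mean zero and satisfies $P(K\mu)=\Lambda(\mu-\mu(M))$.

The inverse of $P$ modulo constants is a pseudodifferential operator of order $-N$ with principal symbol $|\xi|_g^{-N}$. This symbol produces the kernel $\frac{2N}{\Lambda}\log\frac1{d_g}$, up to a H\"older continuous term. Operators of order $-N-1$ have H\"older continuous kernels. We thus have the following standard facts; see \cite{Ta} for the calculus.

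\begin{lemma}\label{Lgreen}
There is a symmetric H\"older continuous function $H$ on $M\times M$ such that
\[
K(x,y)=2N\log\frac1{d_g(x,y)}+H(x,y).
\]
The operator $K$ is bounded from $\HH^*$ to $\HH$, and from $L^q$ to $W^{N,q}$ for $1<q<\infty$. Moreover $\|u\|_\HH^2\le C\langle Pu,u\rangle+C\|u\|_{L^2}^2$.
\end{lemma}

For $q>1$, the space $W^{N,q}$ embeds compactly into $\HH$ and into a H\"older space, and $L^q\subset\HH^*$. Also $\HH\subset\mathrm{BMO}(M)$, and $h\in L^q$ for some $q>1$.

We write $[w]_D$ for the supremum of $\fint_B|w-w_B|$ over the balls $B\subseteq D$. The John--Nirenberg inequality \cite{JN} and a telescoping sum give
\begin{equation}\label{JN}
\fint_{B_r}\exp\Big(\frac{c\,|w-w_{B_r}|}{[w]_{B_{2r}}}\Big)\le C,\qquad
|w_{B_r}-w_{B_s}|\le C[w]_{B_r}\Big(1+\log\frac rs\Big)
\end{equation}
for $s<r$, with dimensional constants. The analogous estimates hold on $M$, and $[w\circ\exp_a]_{B_{4\delta}}\le C[w]_M$. In particular, if $[w_n]_M\to0$ and $\bar w_n=0$, then $e^{w_n}\to1$ in every $L^q$, $q<\infty$.

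The next lemma is the estimate of \cite{BM}.

\begin{lemma}\label{LBM}
Let $\nu$ be a measure on a ball $D\subset\R^N$, and let $q>0$ satisfy $q\,\nu(D)\le\vartheta<1/2$. Then
\[
\int_D\exp\Big(2Nq\int_D\log\frac1{|x-y|}\,d\nu(y)\Big)dx\le C(D,\vartheta).
\]
\end{lemma}

\begin{proof}
By Jensen's inequality the left-hand side is at most $\sup_{y\in D}\int_D|x-y|^{-2Nq\nu(D)}dx$.
\end{proof}

We shall also use the elementary formulas
\begin{equation}\label{logav}
\fint_{B_r}\log|x-y|\,dx=\log\max\{r,|y|\}+O(1),\qquad
\int\log\frac{\max\{r,|y|\}}{\max\{s,|y|\}}\,d\mu(y)=\int_s^r\mu(B_t)\frac{dt}t ,
\end{equation}
and the following two observations.

\begin{lemma}\label{Ldist}
For $a\in M$ and $z\ne z'$ in $B_{2\delta}$,
\[
\Big|\log\frac{d_g(\exp_az,\exp_az')}{|z-z'|}\Big|\le C\min\{|z|,|z'|\}^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $|z'|\le|z|$. Since $g_{ij}=\delta_{ij}+O(|z|^2)$, the left-hand side is $O(|z|^2)$. This suffices if $|z|\le2|z'|^{1/2}$. Otherwise both distances differ from $|z|$ by at most $|z'|$, and the left-hand side is $O(|z'|/|z|)$.
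\end{proof}

\begin{lemma}\label{Lslow}
If $\mu_n\wto\mu$ near $x_0\in\R^N$, there are $r_n\to0$ such that $\mu_n^{x_0,r_n}\wto\mu(\{x_0\})\delta_0$.
\end{lemma}

\begin{proof}
Choose increasing indices $n_j$ such that, for $n\ge n_j$,
\[
\mu_n(B_{j^{-3}}(x_0))\ge\mu(\{x_0\})-1/j,\qquad \mu_n(B_{1/j}(x_0))\le\mu(\overline{B}_{1/j}(x_0))+1/j .
\]
Take $r_n=j^{-2}$ for $n_j\le n<n_{j+1}$.
\end{proof}

\section{Rescaled sequences and their limits}\label{Sprof}

For a finite measure $\mu$ on $\R^N$ we set
\[
\VV[\mu](x):=2N\int_{\R^N}\log\frac{1+|y|}{|x-y|}\,d\mu(y).
\]

\begin{defin}
Let $\alpha>-1$ be a number. A sequence of measures $\mu_n=\rho_n\,dx$ on $\R^N$ with bounded total mass is \emph{$\alpha$-admissible} if, for every $R>0$, the function
\[
\omega_n:=\log\rho_n-N\alpha\log|x|-\VV[\mu_n]
\]
is integrable on $B_R$ for large $n$, and $[\omega_n]_{B_R}\to0$. For such a sequence we set
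\[
D_n(r):=\fint_{B_r}\log\rho_n\,dx+N\log r .
\]
\end{defin}

Jensen's inequality gives
\begin{equation}\label{Jensen}
e^{D_n(r)}\le C\mu_n(B_r)\le C .
\end{equation}

The function $\VV[\mu^{x,r}]-\VV[\mu](x+r\,\cdot)$ is constant. Hence, if $(\mu_n)$ is $\alpha$-admissible and $x_n,r_n$ are bounded:
\begin{itemize}
\item $(\mu_n^{0,r_n})$ is $\alpha$-admissible, and its function $D_n$ is $r\mapsto D_n(r_nr)$;
\item $(\mu_n^{x_n,r_n})$ is $0$-admissible if $\alpha=0$;
\item $(\mu_n^{x_0,r_n})$ is $0$-admissible if $x_0\ne0$ and $r_n\to0$.
\end{itemize}

Given $(u_n)$ as in \eqref{PS}, we define
\begin{equation}\label{split}
\mu_n:=\Lambda^{-1}\lambda_nhe^{u_n}\dV,\qquad v_n:=K\mu_n,\qquad w_n:=u_n-\bar u_n-v_n .
\end{equation}
Then $Pw_n=R_n$ and $\bar w_n=0$. Therefore $w_n\to0$ in $\HH$, and $[w_n]_M\to0$.

\begin{lemma}\label{Lloc}
Let $a\in M$, and let $\hat\mu_n$ be the restriction of $\mu_n$ to $B^g_\delta(a)$, read in normal coordinates at $a$. For any $r_n\to0$, the sequence $(\hat\mu_n^{0,r_n})$ is $\alpha(a)$-admissible.
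\end{lemma}

\begin{proof}
Let $\rho_n$ be the density of $\hat\mu_n$, and write $x=\exp_az$. For $|z|<\delta$,
\[
\log\rho_n(z)-N\alpha(a)\log|z|-\VV[\hat\mu_n](z)=c_n+w_n(x)+\psi(z)+\int_MT(z,y)\,d\mu_n(y).
\]
Here $c_n$ is a constant and $\psi$ is a fixed continuous function. The kernel $T(z,y)$ equals $K(x,y)+2N\log|z-z'|$ if $y=\exp_az'\in B^g_\delta(a)$, and $K(x,y)$ otherwise. By Lemmas \ref{Lgreen} and \ref{Ldist}, $\sup_y|T(z,y)-T(0,y)|\to0$ as $z\to0$. So the oscillation of the last two terms on $B_{Rr_n}$ tends to zero. Since $[w_n]_M\to0$, the claim follows.
\end{proof}

\begin{prop}\label{Pprof}
Let $(\mu_n)$ be $\alpha$-admissible and $\mu_n\wto\mu$. Then one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\mu$ is a finite, possibly empty, sum of Dirac masses. Each atom outside the origin has mass at least $1/2$.
\item $\mu=\sigma\delta_0+f\,dx$, with $0\le\sigma<\frac{1+\alpha}2$ and $\int f\,dx=1+\alpha-2\sigma$. Moreover $D_n(1)\ge-C$ along a subsequence.
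\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1.} Write
\[
\rho_n=A_n|x|^{N\alpha}e^{\VV[\mu_n]+\tilde\omega_n},\qquad(\tilde\omega_n)_{B_1}=0 .
\]
By \eqref{JN}, $e^{\tilde\omega_n}\to1$ in $L^q_\loc$ for all $q<\infty$. The map $y\mapsto\log\frac{1+|y|}{|\,\cdot\,-y|}$ is continuous from $\R^N$ to $L^1(B_R)$ and vanishes at infinity. Hence $\VV[\mu_n]\to\VV[\mu]$ in $L^1_\loc$. It follows that $D_n(1)=\log A_n+O(1)$, and by \eqref{Jensen} we may assume $A_n\to A\in[0,\infty)$.

Let $\mathcal A$ be the finite set formed by the origin and the atoms of $\mu$ of mass at least $1/2$. By Lemma \ref{LBM}, each point outside $\mathcal A$ has a neighbourhood on which $e^{\VV[\mu_n]}$ is bounded in $L^q$ for some $q>1$. Vitali's theorem and H\"older's inequality give
\[
\rho_n\to f:=A|x|^{N\alpha}e^{\VV[\mu]}\quad\text{in }L^1_\loc(\R^N\setminus\mathcal A).
\]
Thus $\mu=\sum_{z\in\mathcal A}\mu(\{z\})\delta_z+f\,dx$. If $A=0$, we obtain (A).

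\emph{Step 2.} Let $A>0$, so that $D_n(1)\ge-C$. Near $z\in\mathcal A$ we have $e^{\VV[\mu]}\ge c|x-z|^{-2N\mu(\{z\})}$. As $f\in L^1$, this forces $\mathcal A=\{0\}$ and $\beta:=1+\alpha-2\sigma>0$, where $\sigma=\mu(\{0\})$. Hence
\[
f=A|x|^{N(\beta-1)}e^{\VV[f]} .
\]
The measure $f\,dx$ has no atoms, so Lemma \ref{LBM} gives $f\in L^q_\loc(\R^N\setminus\{0\})$ for all $q<\infty$. Therefore $f$ is $C^1$ outside the origin, where
\[
\nabla\VV[f](x)=-2N\int\frac{x-y}{|x-y|^2}f(y)\,dy .
\]
We conclude with the usual Pohozaev identity, in symmetrized form. For a $C^1$ vector field $X$ with compact support in $\R^N\setminus\{0\}$, the identity $\int\operatorname{div}(fX)\,dx=0$ reads
\[
\int\Big(\operatorname{div}X+N(\beta-1)\frac{x\cdot X}{|x|^2}\Big)f\,dx
=N\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}f(x)f(y)\,dx\,dy .
\]
Take $X=\chi_j(x)x$, where the cut-offs $\chi_j$ equal $1$ on $\{1/j\le|x|\le j\}$ and satisfy $|x||\nabla\chi_j|\le C$. These fields are uniformly Lipschitz. Dominated convergence gives $N\beta\int f=N(\int f)^2$, so $\int f=\beta$.
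\end{proof}

\section{Decay on necks}\label{Sneck}

\begin{lemma}\label{Lneck}
Let $(\mu_n)$ be $\alpha$-admissible, $0<s_n<S_n\le1$ and $\kappa>0$. Assume that
\[
\mu_n(B_{S_n}\setminus B_{s_n})\le\tfrac14,\qquad |1+\alpha-2\mu_n(B_t)|\ge\kappa\quad\text{for }s_n\le t\le S_n .
\]
Then there is $C$ such that, for all large $n$ and all $R\ge4$,
\[
\mu_n(B_{S_n/R}\setminus B_{Rs_n})\le CR^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Set
\[
\beta_n(t):=1+\alpha-2\mu_n(B_t),\qquad Y_n(r):=2N\int\log\frac{1+|y|}{\max\{r,|y|\}}\,d\mu_n(y).
\]
By \eqref{logav},
\begin{equation}\label{DY}
D_n(r)=N(1+\alpha)\log r+Y_n(r)+(\omega_n)_{B_r}+O(1).
\end{equation}
Using \eqref{logav} and \eqref{JN}, we get, uniformly for $0<s<r\le1$,
\[
D_n(r)-D_n(s)=N\int_s^r\beta_n(t)\frac{dt}t+o(1)\log\frac rs+O(1).
\]
The continuous function $\beta_n$ has constant sign on $[s_n,S_n]$. If it is positive, we compare $D_n(r)$ with $D_n(S_n)$. If it is negative, we compare $D_n(r)$ with $D_n(s_n)$. In both cases \eqref{Jensen} and $N\ge2$ give, for large $n$,
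\begin{equation}\label{decay}
e^{D_n(r)}\le C\big((r/S_n)^\kappa+(s_n/r)^\kappa\big),\qquad s_n\le r\le S_n .
\end{equation}

Now let $2s_n\le r\le S_n/4$. Let $\nu$ be the restriction of $\mu_n$ to $B_{4r}\setminus B_{r/2}$, which has mass at most $1/4$. If $x\in B_{2r}\setminus B_r$ and $y\notin B_{4r}\setminus B_{r/2}$, then $\max\{r,|y|\}\le2|x-y|$. Together with \eqref{DY}, this gives
\[
r^N\rho_n(x)\le Ce^{D_n(r)}\,e^{|\omega_n(x)-(\omega_n)_{B_r}|}\exp\Big(2N\int\log\frac r{|x-y|}\,d\nu(y)\Big).
\]
We integrate over $B_{2r}\setminus B_r$ and apply H\"older's inequality with exponents $3$ and $3/2$. By \eqref{JN} and Lemma \ref{LBM}, rescaled to unit size,
\[
\mu_n(B_{2r}\setminus B_r)\le Ce^{D_n(r)} .
\]
It remains to use \eqref{decay} and sum over the radii $r=2^jRs_n<S_n/R$, $j\ge0$.
\end{proof}

We deduce that a small amount of mass cannot be lost between two scales, unless the value $(1+\alpha)/2$ is crossed.

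\begin{prop}\label{Pnoloss}
Let $(\mu_n)$ be $\alpha$-admissible, and let $r_n\to0$. Suppose that $\mu_n\wto\mu$ and $\mu_n^{0,r_n}\wto\nu$. Put $m:=\mu(\{0\})$ and $m':=\nu(\R^N)\le m$. If $m-m'\le1/4$ and $\frac{1+\alpha}2\notin(m',m)$, then $m'=m$.
\end{prop}

\begin{proof}
Suppose that $m'<m$, and fix $m'<\tau_1<\tau_2<m$. For large $n$ choose $t_{1,n}<t_{2,n}$ with $\mu_n(B_{t_{i,n}})=\tau_i$. Then $t_{i,n}\to0$ and $t_{i,n}/r_n\to\infty$. Consequently, a subsequential limit $\nu_i$ of $\mu_n^{0,t_{i,n}}$ satisfies
\[
m'\le\nu_i(\{0\})\le\nu_i(\R^N)\le m .
\]
We apply Proposition \ref{Pprof} to $\nu_i$. Case (B) would give $\nu_i(\{0\})<\frac{1+\alpha}2<\nu_i(\R^N)$, which is excluded. An atom outside the origin would have mass at least $1/2>m-m'$. So $\nu_i$ is supported at the origin, and
\[
\mu_n(B_{Rt_{i,n}}\setminus B_{t_{i,n}/R})\to0\qquad\text{for every }R>1,\ i=1,2 .
\]
Lemma \ref{Lneck} applies with $s_n=t_{1,n}$, $S_n=t_{2,n}$ and $\kappa=\min_i|1+\alpha-2\tau_i|>0$. We obtain $\tau_2-\tau_1\le CR^{-\kappa}$ for every $R\ge4$, a contradiction.
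\end{proof}

\section{Quantization}\label{Squant}

We first compute the mass concentrated at one point. We also record the scale of a bubble centred at the cone, which is needed for the energy estimate.

\begin{prop}\label{Plocal}
Let $(\mu_n)$ be $\alpha$-admissible, $\mu_n\wto\mu$ and $m:=\mu(\{0\})$. Then $m\in\Sigma(\alpha)$. If $m\notin\N_0$, then along a subsequence there are $r_n\to0$ with $D_n(r_n)\ge-C$.
\end{prop}

\begin{proof}
Fix $\eta\in(0,1/4]$ such that $\frac{1+\alpha}2\in\eta\N$. We prove by induction on $j\ge0$ that the statement holds for all $\alpha$-admissible sequences with $m\le(j+1)\eta$.

Let $m\le\eta$. Choose $r_n\to0$ so fast that $\mu_n(B_{nr_n})\to0$. Proposition \ref{Pnoloss}, with $\nu=0$, gives $m=0$. For the inductive step, let $j\ge1$ and $j\eta<m\le(j+1)\eta$. We first carry out the whole induction for $\alpha=0$.

\medskip
\noindent\textbf{Case 1: $\alpha=0$.} By Lemma \ref{Lslow} we may assume $\mu=m\delta_0$. Choose $r_n>0$ and $|x_n|\le1$ such that
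\[
\mu_n(B_{r_n}(x_n))=\max_{|x|\le1}\mu_n(B_{r_n}(x))=j\eta .
\]
Then $r_n\to0$ and $x_n\to0$. Let $\nu$ be a limit of $\mu_n^{x_n,r_n}$. Since $\nu(\R^N)\ge j\eta$, Proposition \ref{Pnoloss}, applied to $\mu_n^{x_n,1}$, gives $\nu(\R^N)=m$.

By the choice of $r_n$, every atom of $\nu$ has mass at most $j\eta$. The inductive hypothesis, applied to translates, shows that these masses are integers. If $\nu$ is as in (A), then $m\in\N$. If it is as in (B), the integer $\sigma<1/2$ vanishes and $m=1$.

\medskip
\noindent\textbf{Case 2: general $\alpha$.} By Case 1 and Lemma \ref{Lslow}, any limit of an $\alpha$-admissible sequence has integer atoms outside the origin.

Choose $r_n$ with $\mu_n(B_{r_n})=j\eta$, so that $r_n\to0$. Let $\nu$ be a limit of $\mu_n^{0,r_n}$. As before, $\nu(\R^N)=m$. Since $\sigma:=\nu(\{0\})\le j\eta$, the inductive hypothesis applies to $(\mu_n^{0,r_n})$, and $\sigma\in\Sigma(\alpha)$.

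If $\nu$ is as in (A), then $m\in\sigma+\N_0\subset\Sigma(\alpha)$. If moreover $m\notin\N_0$, then $\sigma\notin\N_0$. The inductive hypothesis then provides $r_n'\to0$ with $D_n(r_nr_n')\ge-C$.

If $\nu$ is as in (B), then $D_n(r_n)\ge-C$ and $\sigma<\frac{1+\alpha}2$. Every number $1+\alpha-k+l$ in the definition of $\Sigma(\alpha)$ exceeds $\frac{1+\alpha}2$. So $\sigma$ is an integer $k$ with $2k<1+\alpha$, and
\[
m=k+(1+\alpha-2k)=1+\alpha-k\in\Sigma(\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tquant}, direct part]
We use the notation \eqref{split}, and assume that $\mu_n\wto\mu$.

\medskip
\noindent\emph{Step 1: the limit measure.} Lemmas \ref{Lslow} and \ref{Lloc} and Proposition \ref{Plocal} give
\[
m_a:=\mu(\{a\})\in\Sigma(\alpha(a))\qquad\text{for all }a\in M .
\]
In particular the set $\mathcal A$ of atoms of $\mu$ is finite. By Jensen's inequality $\bar u_n\le C$, so we may assume $e^{\bar u_n}\to A\in[0,\infty)$. Also $v_n\to v:=K\mu$ in $L^1$, and $e^{w_n}\to1$ in every $L^q$.

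By Lemma \ref{LBM}, $e^{v_n}$ is bounded in $L^q_\loc(M\setminus\mathcal A)$ for every $q<\infty$. Hence $he^{u_n}\to Ahe^v$ in $L^q_\loc(M\setminus\mathcal A)$ for some $q>1$, and
\[
\mu=\sum_{a\in\mathcal A}m_a\delta_a+\Lambda^{-1}\lambda Ahe^v\dV .
\]
Suppose that $\mathcal A=\emptyset$. Then $A>0$ by the normalization, and $v_n$ converges in $W^{N,q}$. So $u_n$ converges in $\HH$, contrary to our assumption. Thus $\mathcal A\ne\emptyset$ and $\lambda>0$. If $A=0$, we obtain (I).

If $A>0$, the integrability of $he^v$ forces $2m_a<1+\alpha(a)$ for $a\in\mathcal A$. Then $m_a$ is a positive integer and $a\in\SSS$. Put $k_p:=m_p$ for $p\in\SSS$, and
\[
\lambda_0:=\lambda-\Lambda\sum_pk_p>0,\qquad u_0:=\log\frac{\lambda A}{\lambda_0}+v-\sum_pk_pK(\cdot,p).
\]
Then $\lambda_0h_ke^{u_0}=\lambda Ahe^v$, and $u_0$ solves the problem in (II). By Lemma \ref{LBM}, $e^{u_0}$ lies in every $L^q$. So $u_0\in W^{N,q}\subset\HH$ for some $q>1$.

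\medskip
\noindent\emph{Step 2: the energy.} Assume that $J_{\lambda_n}(u_n)\le C$, and set
\[
L_n:=-\bar u_n,\qquad E_n:=\iint K\,d\mu_n\,d\mu_n=\Lambda^{-1}\langle Pv_n,v_n\rangle .
\]
The kernel $K$ is bounded below and $\mu$ has an atom, so $E_n\to\infty$. As $v_n$ is bounded in $L^2$, Lemma \ref{Lgreen} gives $\|v_n\|_\HH^2\le CE_n$. Therefore
\[
\langle Pu_n,u_n\rangle=\Lambda E_n+2\langle R_n,v_n\rangle+\langle R_n,w_n\rangle=(1+o(1))\Lambda E_n .
\]
Since $J_{\lambda_n}(u_n)=\frac12\langle Pu_n,u_n\rangle-\lambda_nL_n$, we find
\begin{equation}\label{Eup}
L_n\to\infty,\qquad\limsup_{n\to\infty}\frac{E_n}{2L_n}\le\frac\lambda\Lambda .
\end{equation}
In particular $A=0$, and (I) holds.

\medskip
\noindent\emph{Step 3: $\lambda\in\Gamma$.} Let $I:=\{p:m_p\notin\N_0\}\subseteq\SSS$. For $p\in I$ put
\[
\beta_p:=1+\alpha(p),\qquad\sigma_{p,n}(t):=\mu_n(B^g_t(p)).
\]
Fix $p\in I$, and let $\rho_n$ be the density of $\mu_n$ in normal coordinates at $p$. Proposition \ref{Plocal} yields $r_n\to0$ such that
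\begin{equation}\label{Dlow}
\fint_{B_{r_n}}\log\rho_n\,dz+N\log r_n\ge-C .
\end{equation}
By Jensen's inequality, $\sigma_{p,n}(t)\ge c>0$ for $t\ge r_n$. On $B_\delta$ we have
\[
\log\rho_n=N\alpha(p)\log|z|-L_n+v_n+w_n+O(1).
\]
By Lemmas \ref{Lgreen} and \ref{Ldist}, \eqref{logav} and \eqref{JN},
\[
(v_n)_{B_{r_n}}=2N\int_{r_n}^\delta\sigma_{p,n}(t)\frac{dt}t+O(1),\qquad(w_n)_{B_{r_n}}=o(1)\log\frac\delta{r_n}.
\]
So \eqref{Dlow} becomes
\[
L_n\le N\int_{r_n}^\delta\big(2\sigma_{p,n}(t)-\beta_p+o(1)\big)\frac{dt}t+C .
\]
We multiply by $\beta_p$. Since $\beta_p(2\sigma-\beta_p)\le\sigma^2$ for every $\sigma$, and $\sigma_{p,n}\ge c$ on $[r_n,\delta]$, we get
\begin{equation}\label{cap}
\beta_pL_n\le(1+o(1))N\int_0^\delta\sigma_{p,n}(t)^2\frac{dt}t+C .
\end{equation}
On the other hand $d_g(x,y)\le2\max\{d_g(x,p),d_g(y,p)\}$, and the balls $B^g_\delta(p)$ are disjoint. Hence
\[
K(x,y)\ge2N\sum_{p\in I}\int_0^\delta\mathbf 1_{B^g_t(p)}(x)\,\mathbf 1_{B^g_t(p)}(y)\frac{dt}t-C ,
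\]
and so $E_n\ge2N\sum_{p\in I}\int_0^\delta\sigma_{p,n}^2\frac{dt}t-C$. Summing \eqref{cap} over $p$ and using \eqref{Eup}, we obtain
\[
\sum_{p\in I}\beta_p\le\frac\lambda\Lambda=\sum_am_a .
\]
The two sides differ by an integer, because $m_p-\beta_p\in\mathbb Z$ for $p\in I$ and $m_a\in\N_0$ for $a\notin I$. Therefore $\lambda\in\Gamma$.
\end{proof}

\begin{rmk}
Steps 1--3 need only the continuity of $h_0$. Moreover, the proof that a limit measure with an atom has the form (I) or (II) uses the remainder only through $[w_n]_M\to0$. Since $K(\cdot,y)$ is bounded in BMO uniformly in $y$, it also covers remainders tending to zero in $L^1(M)$.
\end{rmk}

\section{Optimality: Proof of Theorem \ref{TPS}}\label{Sopt}

We use projected bubbles, a standard device which also appears in \cite[Section 7]{MMM}. For every $\beta>0$ there is a radial function $b=b_\beta>0$ on $\R^N\setminus\{0\}$ such that, with $U:=2N\int\log\frac1{|\,\cdot\,-y|}b(y)\,dy$,
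\begin{equation}\label{bubble}
b=\mathrm{const}\cdot|z|^{N(\beta-1)}e^{U},\qquad\int b\,dz=\beta,\qquad U\in C(\R^N),\qquad\lim_{|z|\to\infty}\frac{U(z)}{\log|z|}=-2N\beta .
\end{equation}
For $N=2$ one takes $b=\frac{\beta^2}\pi|z|^{2\beta-2}(1+|z|^{2\beta})^{-2}$. For $N\ge3$ this is, in our normalization, the existence, regularity and asymptotics of radial normal solutions, proved by Hyder, Mancini and Martinazzi \cite[Theorems 1.1, 1.2 and 2.1]{HMM}. For $\beta=1$ we take the spherical solution
\[
b=c_N(1+|z|^2)^{-N},\qquad U=-N\log(1+|z|^2),\qquad c_N=2^N/|S^N| .
\]

For a function $f$ on $\R^N$, let $f_{\xi,\eps}$ be the measure on $M$ given by $\eps^{-N}f(z/\eps)\,dz$ on $|z|<\delta$, in normal coordinates at $\xi$, and by zero elsewhere. We identify absolutely continuous measures with their densities. Set $W_{\xi,\eps}:=Kb_{\xi,\eps}$. This is a H\"older continuous element of $\HH$.

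\begin{lemma}\label{Lproj}
There is $\theta>0$ such that $U(z)=-2N\beta\log|z|+O(|z|^{-\theta})$ for $|z|\ge1$ and, uniformly in $x,\xi\in M$,
\[
W_{\xi,\eps}(x)=U\Big(\frac{d_g(x,\xi)}\eps\Big)-2N\beta\log\eps+\beta H(x,\xi)+O(\eps^\theta).
\]
In particular $W_{\xi,\eps}=\beta K(\cdot,\xi)+O(\eps^\theta)$ outside $B^g_\delta(\xi)$.
\end{lemma}

\begin{proof}
By \eqref{bubble}, $b(y)\le C|y|^{-N-2\theta}$ for $|y|\ge1$, if $\theta$ is small. The first claim follows by splitting $\int\log\frac{|z-y|}{|z|}b(y)\,dy$ at $|y|=|z|/2$.

Let $x=\exp_\xi z$ with $|z|\le2\delta$, and $y=\exp_\xi z'$ with $|z'|<\delta$. By Lemmas \ref{Lgreen} and \ref{Ldist},
\[
K(x,y)=-2N\log|z-z'|+H(x,\xi)+O(|z'|^\theta).
\]
We integrate against $\eps^{-N}b(z'/\eps)\,dz'$. The error term and the missing region $|z'|\ge\delta$ both contribute $O(\eps^\theta)$. If $d_g(x,\xi)>2\delta$, we use instead $K(x,y)=K(x,\xi)+O(|z'|^\theta)$ and the first claim.
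\end{proof}

We call a family of functions $e_\tau$, $\tau\to0$, \emph{negligible} if
\[
\|e_\tau\|_{L^1}\le C\tau^\theta,\qquad\|e_\tau\|_{L^q}\le C\tau^{-C}\quad\text{for some }q>1 .
\]
By interpolation, a negligible family tends to zero in some $L^{s}$ with $s>1$, and hence in $\HH^*$. For $u\in\HH$ we write $\pi_h(u):=he^u/\int_Mhe^u\dV$, so that $J_\lambda'(u)=Pu+\lambda-\lambda\pi_h(u)$.

Our first construction places bubbles at fixed points. A small transfer of mass between them allows us to raise the energy.

\begin{prop}\label{PA}
Let $\xi_1,\dots,\xi_\ell\in M$ be distinct, $\beta_i:=1+\alpha(\xi_i)$ and $\lambda:=\Lambda\sum_i\beta_i$. Let $\zeta\in\R^\ell$ satisfy $\sum_i\beta_i\zeta_i=0$. There are H\"older continuous $u_L\in\HH$ such that, as $L\to\infty$,
\[
J'_\lambda(u_L)\to0,\qquad\lambda\pi_h(u_L)\wto\Lambda\sum_i\beta_i\delta_{\xi_i},\qquad\Lambda^{-1}J_\lambda(u_L)\to\Phi(\xi)+\sum_i\beta_i\zeta_i^2 .
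\]
Here, with $h_i:=\lim_{x\to\xi_i}h(x)d_g(x,\xi_i)^{-N\alpha(\xi_i)}$ and a constant $c_\beta$ depending only on $N$ and the $\beta_i$,
\[
\Phi(\xi):=c_\beta-\sum_i\beta_i\log h_i-\frac12\sum_i\beta_i^2H(\xi_i,\xi_i)-\sum_{i<j}\beta_i\beta_jK(\xi_i,\xi_j).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the scales.} Let $b_i,U_i$ correspond to $\beta_i$, and put $t_i:=1+\zeta_i/\sqrt L$. Define
\[
Z_i:=\int_{\R^N}|z|^{N(\beta_i-1)}e^{t_iU_i}dz,\qquad f_i:=\frac{t_i\beta_i}{Z_i}|z|^{N(\beta_i-1)}e^{t_iU_i}.
\]
Then $\int f_i=t_i\beta_i$ and $f_i\to b_i$ pointwise. For large $L$,
\begin{equation}\label{dom}
f_i+b_i\le C|z|^{N(\beta_i-1)}(1+|z|)^{-3N\beta_i/2}.
\end{equation}
We define $a_i$ and $\eps_i$ by
\[
a_i:=\log\frac{h_iZ_i}{t_i\beta_i}+t_i\beta_iH(\xi_i,\xi_i)+\sum_{j\ne i}t_j\beta_jK(\xi_i,\xi_j),\qquad
N\beta_i(2t_i-1)\log\frac1{\eps_i}=L-a_i .
\]
Set $W_i:=W_{\xi_i,\eps_i}$ and $u_L:=\sum_it_iW_i$. By Lemma \ref{Lproj} and the choice of $\eps_i$,
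\[
e^{-L}he^{u_L}=(f_i)_{\xi_i,\eps_i}\big(1+O(d_g(\cdot,\xi_i)^\theta+e^{-\theta L})\big)\quad\text{on }B^g_\delta(\xi_i).
\]
Outside these balls $e^{-L}he^{u_L}\le Ce^{-L}h$. By \eqref{dom}, the function $e^{-L}he^{u_L}-\sum_i(f_i)_{\xi_i,\eps_i}$ is negligible, with $\tau=e^{-L}$. Since $\sum_it_i\beta_i=\lambda/\Lambda$, it follows that
\begin{equation}\label{mass}
\int_Mhe^{u_L}\dV=e^L\Big(\frac\lambda\Lambda+O(e^{-\theta L})\Big),
\end{equation}
and that $\lambda\pi_h(u_L)-\Lambda\sum_i(f_i)_{\xi_i,\eps_i}$ is negligible. This proves the weak convergence.

\medskip
\noindent\emph{Step 2: the differential.} By Step 1,
\[
J'_\lambda(u_L)=\Lambda\sum_i(g_i)_{\xi_i,\eps_i}+o(1)\quad\text{in }\HH^*,\qquad g_i:=t_ib_i-f_i .
\]
Let $\|\phi\|_\HH\le1$, and let $\phi_i$ be the average of $\phi$ on $B_{\eps_i}$ in the coordinates at $\xi_i$. By \eqref{JN}, $|\phi_i|\le CL$. As $\int g_i=0$, the total mass of $(g_i)_{\xi_i,\eps_i}$ is $O(e^{-\theta L})$. So we may replace $\phi$ by $\phi-\phi_i$ when testing.

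Fix $q>1$ with $|z|^{N(\beta_i-1)}\in L^q(B_1)$. Put $A_0:=B_1$ and $A_j:=B_{2^j}\setminus B_{2^{j-1}}$. H\"older's inequality and \eqref{JN} give
\[
\Big|\int_M(\phi-\phi_i)\,d(g_i)_{\xi_i,\eps_i}\Big|\le C\sum_{j\ge0}(j+1)\,2^{jN(1-1/q)}\|g_i\|_{L^q(A_j)} .
\]
The right-hand side tends to zero by \eqref{dom} and dominated convergence. Thus $J'_\lambda(u_L)\to0$.

\medskip
\noindent\emph{Step 3: the energy.} By Lemma \ref{Lproj}, for $i\ne j$,
\begin{align*}
\Lambda^{-1}\langle PW_i,W_i\rangle&=2N\beta_i^2\log\frac1{\eps_i}+\int U_ib_i\,dz+\beta_i^2H(\xi_i,\xi_i)+o(1),\\
\Lambda^{-1}\langle PW_i,W_j\rangle&=\beta_i\beta_jK(\xi_i,\xi_j)+o(1).
\end{align*}
Using $\bar u_L=0$ and \eqref{mass}, we find, with $c$ depending only on $N$ and the $\beta_i$,
\[
\frac{J_\lambda(u_L)}\Lambda=\sum_i\beta_i\Big(\frac{t_i^2(L-a_i)}{2t_i-1}-L\Big)+\frac12\sum_i\beta_i^2H(\xi_i,\xi_i)+\sum_{i<j}\beta_i\beta_jK(\xi_i,\xi_j)+c+o(1).
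\]
Now $L\big(\frac{t_i^2}{2t_i-1}-1\big)=\frac{\zeta_i^2}{2t_i-1}\to\zeta_i^2$. Inserting the limit of $a_i$ completes the proof.
\end{proof}

The second construction places one spherical bubble next to a cone, and lowers the order of the cone by two.

\begin{prop}\label{PB}
Let $\alpha(p)>1$ and $\tilde h:=he^{K(\cdot,p)}$, and let $\tilde J$ be the functional with weight $\tilde h$. Let $\lambda_0>0$ and $\lambda:=\lambda_0+\Lambda$. For every H\"older continuous $u_0\in\HH$ there are H\"older continuous $u_r\in\HH$ such that, as $r\to0$,
\[
J'_\lambda(u_r)\to\tilde J'_{\lambda_0}(u_0)\quad\text{in }\HH^*,\qquad\lambda\pi_h(u_r)\wto\Lambda\delta_p+\lambda_0\pi_{\tilde h}(u_0).
\]
\end{prop}

\begin{proof}
Write $\alpha=\alpha(p)$, and assume $\int_M\tilde he^{u_0}\dV=1$. Then
\[
f:=\Lambda^{-1}\lambda_0\tilde he^{u_0}=F\,d_g(\cdot,p)^{N(\alpha-2)},
\]
where $F$ is positive and H\"older continuous near $p$. Choose $\xi$ with $d_g(\xi,p)=r$, and define $\eps$ by $c_N\eps^N=F(p)r^{N\alpha}$. Since $\alpha>1$, the ratio $\eps/r$ is comparable to a positive power of $r$.

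With the spherical bubble, set $u_r:=u_0+W_{\xi,\eps}$. By Lemma \ref{Lproj},
\[
f_r:=\Lambda^{-1}\lambda_0he^{u_r}=f\,\frac{d_g(\cdot,p)^{2N}}{(\eps^2+d_g(\cdot,\xi)^2)^N}\,(1+O(r^\theta)).
\]
With $s:=\sqrt{\eps r}$, this gives
\begin{align*}
f_r&=b_{\xi,\eps}(1+O(r^\theta))&&\text{on }B^g_s(\xi),\\
f_r&\le Cb_{\xi,\eps}&&\text{on }B^g_{r/2}(\xi),\\
f_r&\le Cf&&\text{on }B^g_{\sqrt r}(p)\setminus B^g_{r/2}(\xi),\\
f_r&=f(1+O(r^\theta))&&\text{outside }B^g_{\sqrt r}(p).
\end{align*}
The mass of $b_{\xi,\eps}$ outside $B^g_s(\xi)$ and the mass of $f$ inside $B^g_{\sqrt r}(p)$ are $O(r^\theta)$. So $f_r-b_{\xi,\eps}-f$ is negligible, with $\tau=r$. In particular $\int_Mf_r\dV=\lambda/\Lambda+O(r^\theta)$, and $\lambda\pi_h(u_r)-\Lambda(b_{\xi,\eps}+f)$ is negligible. Both claims follow, because $Pu_r=Pu_0+\Lambda(b_{\xi,\eps}-1)+O(r^\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tquant}, converse part]
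Say that $\mu\ne0$ is \emph{attained for $h$} if, with $\lambda=\Lambda\mu(M)$, there are H\"older continuous $u_n\in\HH$ such that $J'_\lambda(u_n)\to0$ and $\lambda\pi_h(u_n)\wto\Lambda\mu$. If $\mu$ has an atom, the normalized sequence blows up.

By a diagonal argument, the attained measures of a given mass form a weakly closed set. Likewise, Proposition \ref{PB} shows that $\mu+\delta_p$ is attained for $h$ whenever $\mu$ is attained for $\tilde h$. We can iterate this, since $2k_p<1+\alpha(p)$ implies $\alpha(p)-2i>1$ for $i<k_p$. Hence
\begin{equation}\label{transfer}
\mu\text{ attained for }h_k\quad\Longrightarrow\quad\mu+\sum_pk_p\delta_p\text{ attained for }h .
\end{equation}

In case (II), the absolutely continuous part of $\mu$ is attained for $h_k$ by the constant sequence $u_0$. So \eqref{transfer} applies.

In case (I), write $m_a=l_a$ if $m_a\in\N_0$, and $m_a=1+\alpha(a)-k_a+l_a$ otherwise. Put $k_p=0$ for the remaining $p\in\SSS$. We apply Proposition \ref{PA} to $h_k$, with $\zeta=0$. We place one bubble at each $a$ with $m_a\notin\N_0$; it has mass $1+\alpha(a)-2k_a$. Near each $a$ we also place $l_a$ bubbles at distinct points outside $\SSS$. Letting these points tend to $a$, we see that $\mu-\sum_pk_p\delta_p$ is attained for $h_k$. We conclude by \eqref{transfer}.
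\end{proof}

\begin{proof}[Proof of Theorem \ref{TPS}]
If $\lambda\notin\Gamma$, the Palais--Smale condition holds by Theorem \ref{Tquant}. Let $\lambda=\Lambda(l+\sum_{p\in I}(1+\alpha(p)))\in\Gamma$. Apply Proposition \ref{PA}, with $\zeta=0$, to the points of $I$ and to $l$ points outside $\SSS$. This gives a blowing-up sequence with convergent energy.

If $\alpha\le1$, then $2k<1+\alpha$ forces $k=0$. So (II) cannot occur, and (I) implies $\lambda\in\Gamma$. This proves (i).

Let $\alpha(p)>1$. For small $\lambda_0>0$, the map $u\mapsto\Lambda^{-1}\lambda_0K\pi_{\tilde h}(u)$ is a contraction of the unit ball of $C(M)$. Its fixed point is a H\"older continuous critical point of $\tilde J_{\lambda_0}$. Proposition \ref{PB} then gives (ii).
\end{proof}

\section{Clustering: Proof of Theorem \ref{Tcluster}}\label{Scl}

Here $\SSS=\emptyset$. For each $n$ we construct a family concentrating at the fixed points $\xi_{1,n},\dots,\xi_{\ell,n}$. We then take for $u_n$ a sufficiently concentrated member of that family, normalized as in \eqref{PS}. This ensures \eqref{located}.

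\medskip
\noindent\emph{Proof of} (a). The kernel $K$ is bounded below and $d_n\to0$, so $\Phi(\xi_{1,n},\dots,\xi_{\ell,n})\to-\infty$. As $\ell\ge2$, for large $n$ there is $\zeta\in\R^\ell$ with
\[
\sum_i\zeta_i=0,\qquad\Lambda\big(\Phi(\xi_{1,n},\dots,\xi_{\ell,n})+|\zeta|^2\big)=c .
\]
Proposition \ref{PA} provides the required family. \qed

\medskip
\noindent\emph{Proof of} (b). Fix distinct points $\xi_1,\dots,\xi_\ell$. It suffices to find $u_\eps$ such that, as $\eps\to0$, $\lambda\pi_h(u_\eps)\wto8\pi\sum_i\delta_{\xi_i}$ and $J'_\lambda(u_\eps)\to0$ in $L^{2,q}$ for every $q>1$. Indeed, we can then arrange that $\|R_n\|_{L^{2,1+1/n}}\le1/n$.

\smallskip
\emph{Step 1.} Take isothermal coordinates $z$ on disjoint discs $\{|z|<2\delta\}$ centred at the $\xi_i$. In these coordinates $K(z,z')+4\log|z-z'|$ is smooth. Let $\eps_i$ be fixed multiples of $\eps$, to be chosen, and put
\[
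\nu_i:=\frac{\eps_i^2}{\pi(\eps_i^2+|z|^2)^2}\,\mathbf 1_{\{|z|<\delta\}}\,dz,\qquad W_i:=K\nu_i .
\]
By radial symmetry, $\int\varphi\,d\nu_i=\varphi(0)+O(\eps^2\log\frac1\eps)\|\varphi\|_{C^2}$. So on the $i$-th disc $\{|z|<\delta\}$, the function $\sum_jW_j$ equals $-2\log(\eps_i^2+|z|^2)$ plus a fixed smooth function, up to $O(\eps^{3/2})$. Outside the discs it is bounded. On the $i$-th disc we therefore have
\[
he^{\sum_jW_j}\dV=\frac{e^{\psi_i(z)}}{(\eps_i^2+|z|^2)^2}\big(1+O(\eps^{3/2})\big)\,dz ,
\]
where $\psi_i\in C^1$ does not depend on the scales. We choose $\eps_i^2:=\pi e^{\psi_i(0)}\eps^2$.

\smallskip
\emph{Step 2.} We remove the linear part of $\psi_i$ with a logarithmic cut-off. Let $\chi$ be smooth, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. Define
\[
\phi_i(z):=-\chi\Big(\frac{\log|z|}{\log\eps}\Big)\nabla\psi_i(0)\cdot z,\qquad u_\eps:=\sum_i(W_i+\phi_i).
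\]
The function $\Delta_g\phi_i$ is supported in $\{\eps^{1/2}\le|z|\le\eps^{1/4}\}$, where it is bounded by $C/(|z|\log\frac1\eps)$. Hence
\begin{equation}\label{lor}
\|\Delta_g\phi_i\|_{L^{2,q}}\le C\Big(\log\frac1\eps\Big)^{\frac1q-1}\to0\qquad\text{for }q>1 .
\end{equation}

\smallskip
\emph{Step 3.} On the $i$-th disc, $\eps^2he^{u_\eps}\dV=(1+e_i)\nu_i$, where $|e_i(z)|\le C(\eps+|z|)$. By the choice of $\phi_i$, we have $e_i(\eps y)/\eps\to0$ locally uniformly in $y\in\R^2$. So the density of $e_i\nu_i$ has the form $\eps^{-1}g_\eps(z/\eps)$, where $g_\eps\to0$ locally uniformly and $|g_\eps(y)|\le C(1+|y|)^{-3}$. By scaling,
\[
\|e_i\nu_i\|_{L^1}=o(\eps),\qquad\|e_i\nu_i\|_{L^{2,1}}=o(1).
\]
Outside the discs $\eps^2he^{u_\eps}=O(\eps^2)$. Thus $\eps^2\int_Mhe^{u_\eps}\dV=\ell+o(\eps)$. Since $\|\nu_i\|_{L^{2,1}}=O(1/\eps)$, we obtain
\[
\lambda\pi_h(u_\eps)-8\pi\sum_i\nu_i\to0\quad\text{in }L^{2,1}(M).
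\]
Finally $-\Delta_gW_i=8\pi(\nu_i-1)+O(\eps^2)$. Together with \eqref{lor}, this gives $J'_\lambda(u_\eps)\to0$ in $L^{2,q}$ for every $q>1$. \qed

\end{document}
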